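\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Exact continuation of the rainbow quark gap equation and the nature of the propagator singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically the nature of the first singularities of the rainbow-truncated quark propagator for the complete Qin--Chang and Maris--Tandy interactions. The results hold at every coupling and current-quark mass, for any solution that is regular on the spacelike axis and has bounded dressing functions. An exact fourth-order differential equation continues the solution into the complex plane without a fit. We prove that the propagator is never entire and that its leading singularities are zeros of its denominator. Its vector part has no isolated pole in a parabolic domain reaching $0.311~\mathrm{GeV}$ beyond them. At a simple zero the pole term is accompanied by a logarithmic branch point, whose strength we obtain in closed form. A further nonpolar singularity always lies off the real axis, displaced from a leading one by $(0.205+0.311i)~\mathrm{GeV}$ in $\sqrt{p^2}$. Hence no representation by a timelike spectral density and complex poles is exact, and every solution violates reflection positivity. Finally, the Silver Blaze property holds exactly up to the leading singularity, and we calculate the contribution of the cut to the onset of the quark number density.
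\end{abstract}

\maketitle

\section{Introduction}

Dynamical chiral symmetry breaking and confinement lie beyond perturbative quantum chromodynamics (QCD). In the continuum they are studied with the Dyson--Schwinger equations, beginning with the gap equation for the dressed quark~\cite{RW}. Much of the resulting hadron phenomenology uses the rainbow truncation with the Maris--Tandy (MT)~\cite{MT} or Qin--Chang (QC)~\cite{QC} interaction.

These applications sample the propagator in a parabolic domain of the complex $p^2$ plane. The first singularity met by the parabola limits the accessible bound-state masses and controls the response to a chemical potential~\cite{Chen}.

Knowledge of these singularities is largely numerical. Many poles have been located for the infrared term of the MT interaction~\cite{Dorkin,Windisch}, but cuts in the integrand obstruct the same method for the QC interaction and for the ultraviolet term~\cite{Windisch}. Recent studies follow the poles as the coupling~\cite{AFZ} or the vertex~\cite{AFMMP} is varied. For the complete QC interaction, Li and Huang~\cite{LH} continued a physics-informed neural network and found three complex-conjugate pole pairs. They also fitted a timelike spectral density together with one pole pair. From that fit they inferred a violation of reflection positivity and an approximate Silver Blaze property. Both methods prescribe the type of singularity in advance.

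There are reasons to expect more than poles. Complex branch points occur in ladder models whose gap equation reduces to a differential equation~\cite{AB,SC,Maris}. In spectral calculations with a real quark pole, a cut starts at the pole~\cite{HPW}, with a cubic threshold generated by the transverse projector~\cite{PW}. It has also been noted that complex singularities of the interaction, such as those of the ultraviolet term~\cite{Eichmann}, induce complex cuts in the self-energy~\cite{Dorkin,PW}. To our knowledge, these observations have not been turned into theorems on the self-consistent MT or QC solution. Doing so requires excluding cancellations without knowing the singularities beforehand.

In this work we prove such theorems, using assumptions on the spacelike axis only. They establish the positivity violation indicated in Ref.~\cite{LH} for all couplings and branches, make the Silver Blaze property exact, and replace the isolated poles by the singular behavior that the equation requires. We perform no numerical solution. Numerical illustrations use the estimates of Ref.~\cite{LH} as input.

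Section~\ref{sec:model} specifies the model. In Sec.~\ref{sec:cont} we derive the differential form of the gap equation and continue its solutions. Section~\ref{sec:sing} treats the singularities and the order parameters, and Sec.~\ref{sec:sum} gives a summary. Three technical estimates are proved in Appendix~\ref{app}.

\section{Gap equation and interaction}\label{sec:model}

We write $s=p^2$ and $S^{-1}=i\gamma\cdot p\,A(s)+B(s)$, so that $S=-i\gamma\cdot p\,\sigma_V+\sigma_S$ with
\begin{equation}\label{sigma}
\sigma_V=\frac{A}{\D},\qquad \sigma_S=\frac{B}{\D},\qquad
\D=sA^2+B^2=\frac{1}{s\sigma_V^2+\sigma_S^2}.
\end{equation}
With $k=p-q$ and $\int_q=\int d^4q/(2\pi)^4$, the Landau-gauge rainbow self-energies are
\begin{subequations}\label{gap}
\begin{align}
p_\mu\Sigma_A(p^2)&=\frac{4Z_2^2}{3}\int_q^\Lambda\G(k^2)\Big(\delta_{\mu\nu}+2\frac{k_\mu k_\nu}{k^2}\Big)q_\nu\sigma_V(q^2),\label{gapA}\\
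\Sigma_B(p^2)&=4Z_2^2\int_q^\Lambda\G(k^2)\,\sigma_S(q^2),\label{gapB}
\end{align}
\end{subequations}
where the superscript restricts the integral to $q^2<\Lambda^2$ and $Z_2>0$ is a constant.

By a \emph{solution} we mean real continuous functions on $[0,\infty)$ that satisfy the renormalized equations
\begin{equation}\label{ren}
A(s)=1+\lim_{\Lambda\to\infty}[\Sigma_A(s)-\Sigma_A(\zeta^2)],\qquad
B(s)=m(\zeta)+\lim_{\Lambda\to\infty}[\Sigma_B(s)-\Sigma_B(\zeta^2)],
\end{equation}
with locally uniform limits, and the bounds
\begin{equation}\label{hyp}
|B(s)|\le C,\qquad c(1+s)\le\D(s)\le C(1+s)\qquad(s\ge0).
\end{equation}
In estimates, momenta are measured in GeV and $c,C$ denote positive constants that may change from line to line. Equation~\eqref{hyp} expresses the absence of spacelike singularities and a weak form of the usual ultraviolet behavior. It imposes no sign condition, so it applies to Nambu and Wigner branches alike whenever $B(0)\ne0$. We take the existence of a solution as given; see Ref.~\cite{ARoberts} for existence results and Ref.~\cite{LH} for numerical solutions.

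The interaction is
\begin{equation}\label{G}
\G(t)=\G_{\rm IR}(t)+\frac{8\pi^2\gamma_m}{\ln[\tau+(1+t/\Lambda_{\rm QCD}^2)^2]}\,\frac{1-e^{-t/4m_t^2}}{t}.
\end{equation}
Here $\G_{\rm IR}=8\pi^2D\omega_0^{-4}e^{-t/\omega_0^2}$ (QC) or $4\pi^2D\omega_0^{-6}\,te^{-t/\omega_0^2}$ (MT), with arbitrary $D\ge0$ and $\omega_0>0$. The other parameters are $\gamma_m=12/25$, $\tau=e^2-1$, $\Lambda_{\rm QCD}=0.234~\mathrm{GeV}$, and $m_t=0.5~\mathrm{GeV}$.

Let $P_\mu=\{p^2:|\im p|<\mu\}$. This is the parabolic domain sampled by a meson of mass $2\mu$ at equal momentum partitioning. It is convex and is mapped into itself by adding a positive number.

The argument of the logarithm in Eq.~\eqref{G} lies in $(-\infty,1]$ only for $t=\Lambda_{\rm QCD}^2(-1+iy)$ with real $y$ and $y^2\ge\tau-1$. The logarithm has simple zeros at $y^2=\tau-1$, and its cuts begin at $y^2=\tau$. Therefore $\G$ has simple poles at $t=k_g^2$ and $k_g^{*2}$, where
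\begin{equation}\label{kg}
k_g=\alpha+i\kappa=\Lambda_{\rm QCD}\Bigg[\sqrt{\frac{\sqrt\tau-1}{2}}+i\sqrt{\frac{\sqrt\tau+1}{2}}\Bigg]=(0.205+0.311i)~\mathrm{GeV}.
\end{equation}
It has no other singularity in $P_{\kappa'}$, with $\kappa'=\Lambda_{\rm QCD}\sqrt{(e+1)/2}>\kappa$. Since $\G=O(1/t)$ at large $t$ in $|\arg t|<\pi/4$, Cauchy's estimates give $\G^{(j)}=O(|t|^{-1-j})$ at infinity in any parabola.

The other constant that matters is
\begin{equation}\label{lambda}
\lambda=\frac{Z_2^2\,\G(0)}{24\pi^2}>0 .
\end{equation}
For the QC parameters of Ref.~\cite{LH}, $D=1.024~\mathrm{GeV}^2$ and $\omega_0=0.5~\mathrm{GeV}$, it equals $5.54\,Z_2^2~\mathrm{GeV}^{-2}$. For the MT interaction it equals $0.08\,Z_2^2~\mathrm{GeV}^{-2}$.

\section{The propagator at real and complex momenta}\label{sec:cont}

\subsection{Differential form on the real momentum axis}

The factor $1/k^2$ in Eq.~\eqref{gapA} prevents a direct continuation in $p$. Its effect can be isolated exactly in a local term. Below, a scalar $p$ stands for the four-vector $(\vec0,p)$, and primes denote derivatives with respect to squared momenta.

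\begin{lemma}\label{local}
Let $W=(t^2\G''+3t\G'+\G)''$ and define $H$ by
\begin{equation}\label{H}
pH(p^2)=4Z_2^2\int_qW(k^2)\,q_4\,\sigma_V(q^2).
\end{equation}
Every solution satisfies
\begin{align}
(s^2A)''''+6\lambda\,\sigma_V&=H,\label{ode}\\
\partial_p^2B(p^2)&=4Z_2^2\int_q\partial_p^2\G(k^2)\,\sigma_S(q^2).\label{Bpp}
\end{align}
\end{lemma}

\begin{proof}
The radial field $q_\nu\sigma_V(q^2)\theta(\Lambda^2-q^2)$ is the gradient of a Lipschitz function of compact support. Direct differentiation gives
\[
\partial_\nu\Big[\G(k^2)\Big(\delta_{\mu\nu}+2\frac{k_\mu k_\nu}{k^2}\Big)\Big]=3\,\partial_\mu V(k^2),\qquad
V(t)=\G(t)-\int_t^\infty\G(t')\frac{dt'}{t'} .
\]
Two integrations by parts therefore turn Eq.~\eqref{gapA} into
\begin{equation}\label{scalar}
p_\mu\Sigma_A=4Z_2^2\int_q^\Lambda V(k^2)\,q_\mu\sigma_V(q^2).
\end{equation}
On functions of $t=k^2$, the four-dimensional Laplacian acts as $\Delta\phi=4(t\phi)''$. Hence $\Delta V=4(t\G''+3\G'+\G/t)$. Using $\Delta k^{-2}=-4\pi^2\delta^4(k)$, we obtain
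\[
\Delta^2V=-16\pi^2\G(0)\,\delta^4(k)+16\,W(k^2).
\]
Away from the origin one also has $\Delta^2(p_\mu A)=16\,p_\mu(s^2A)''''$.

Now apply $\Delta^2$ to $p_\mu A$ in the sense of distributions, using Eqs.~\eqref{ren} and \eqref{scalar}. The subtraction terms are linear in $p_\mu$ and drop out. Since $W=O(t^{-3})$, dominated convergence permits $\Lambda\to\infty$ and gives Eq.~\eqref{ode}. It holds classically for $s>0$ because $\sigma_V$ and $H$ are continuous. Equation~\eqref{Bpp} follows in the same way from Eq.~\eqref{gapB}.
\end{proof}

The right-hand side of Eq.~\eqref{H} is smooth and odd in $p$, so $H$ is bounded near the origin. As $A$ is bounded there too, integration of Eq.~\eqref{ode} gives
\begin{equation}\label{volt}
A(s)=A(0)+a_1s+\frac{s^2}{6}\int_0^1dv\,(1-v)^3\,[H(vs)-6\lambda\sigma_V(vs)]
\end{equation}
with a constant $a_1$. We abbreviate $u=s^2A$.

\subsection{Continuation into parabolic domains}

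Let $f(p)=B(p^2)+ipA(p^2)$. Then $\D=f(p)f(-p)$ and $1/f=\sigma_S-ip\sigma_V$. We call $\mu>0$ \emph{regular} if $f$ is holomorphic near the strip $|\im p|\le\mu$ and $|f|/(1+|p|)$ is bounded above and away from zero on that strip. The value $\mu=0$ counts as regular by Eq.~\eqref{hyp}. We define
\begin{equation}
K(\mu)=\sup_{|\im p|\le\mu}\frac{1+|p|}{|f(p)|},\qquad \mu_0=\sup\{\mu:\mu\text{ is regular}\}.
\end{equation}

The kernels in Eqs.~\eqref{H} and \eqref{Bpp} are holomorphic wherever $\G$ is. The imaginary part of $p$ can thus be shared between the quark and gluon lines.

\begin{lemma}\label{gain}
If $\mu$ is regular, then $B$ and $H$ are holomorphic in $P_{\mu+\kappa}$, and $|B|+|pH|$ is bounded in each smaller parabola. For regular $\mu\ge1$, with $C$ independent of $\mu$,
\begin{equation}\label{gainbound}
|B|+|pH|\le C\mu^5K(\mu)\qquad(|\im p|\le\mu+\kappa/2).
\end{equation}
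\end{lemma}

\begin{proof}
In Eqs.~\eqref{H} and \eqref{Bpp}, integrate $q_4$ along $\im q_4=a$ with $|a|\le\mu$. Then $q^2$ stays in the closure of $P_\mu$, or on the spacelike axis if $\mu=0$.

Write $\langle q\rangle=1+|\re q|$. We have $|\sigma_S|\le K/(1+|q^2|^{1/2})$ and $|\sigma_V|\le CK/(1+|q^2|)$. Since $\langle q\rangle\le(1+\mu)(1+|q^2|^{1/2})$, it follows that
\[
|\sigma_S|+|q_4\sigma_V|\le C(1+\mu)^3K\,\langle q\rangle^{-1}.
\]
For $|\im p-a|\le\delta<\kappa$, both kernels are bounded by $C_\delta\langle k\rangle^{-4}$. H\"older's inequality with exponents $5/4$ and $5$ bounds $\int_q\langle k\rangle^{-4}\langle q\rangle^{-1}$ uniformly in $p$.

Each shifted integral is therefore holomorphic for $|\im p-a|<\kappa$. By Cauchy's theorem, those with nearby $a$ agree where both are defined. Together they continue $pH$ and $\partial_p^2B$ to $|\im p|<\mu+\kappa$. On the real axis $\partial_pB$ is bounded, because $B$ and $\partial_p^2B$ are. Two vertical integrations then bound $B$. By parity, $B$ and $H$ are holomorphic functions of $s$.
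\end{proof}

Two more estimates are needed. The first keeps singularities away from infinity. The second limits the growth of $\sigma_V$ near a singularity of any type. They are proved in Appendices~\ref{app:uv} and \ref{app:bound}.

\begin{lemma}\label{uv}
If $B$ and $pH$ are holomorphic and bounded for $|\im p|<\mu$, then $f$ continues to the part of this strip where $|\re p|$ is sufficiently large, and $c|p|\le|f|\le C|p|$ there.
\end{lemma}

\begin{lemma}\label{bound}
Let $A,B,H,\sigma_V$ be holomorphic in a disk $|s-s_c|<\rho\le|s_c|/2$, and let them satisfy Eq.~\eqref{ode} and $\sigma_V\D=A$. Then, with an absolute constant $C_0$ and suprema over the disk,
\begin{equation}
\lambda|\sigma_V(s_c)|\le C_0\Big[\frac{\sqrt{\lambda|s_c|}}{\rho^2}+\sup|H|+\sup|(s^{3/2}B)''''|\Big].
\end{equation}
\end{lemma}

\begin{theorem}\label{T1}
For every solution, $0<\mu_0<\infty$. The propagator is holomorphic in $P_{\mu_0}$, and $B$ and $H$ are holomorphic in $P_{\mu_0+\kappa}$. The functions $A$ and $A'$ extend continuously to the boundary of $P_{\mu_0}$. The singular points of the propagator on this boundary are exactly the zeros of $\D$, and they form a nonempty compact set.
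\end{theorem}

We call these points the \emph{leading singularities}.

\begin{proof}
Lemma~\ref{gain} with $\mu=0$ shows that $B$ and $H$ are holomorphic in $P_\kappa$. For $s>0$, Eq.~\eqref{ode} is then a differential equation for $u$ with a holomorphic right-hand side, so $A$ is analytic there. Near $s=0$, Eq.~\eqref{volt} is a contraction for functions uniformly close to $A(0)$, both on a small disk and on its positive radius. Hence $A$ is analytic at the origin too. Lemma~\ref{uv} and compactness give $\mu_0>0$. The bound $\mu_0<\infty$ is proved in Appendix~\ref{app:entire}. Letting $\mu\uparrow\mu_0$ in Lemma~\ref{gain} gives the claim for $B$ and $H$.

Let $s_0$ be a boundary point and let $d$ be the distance from $s\in P_{\mu_0}$ to the boundary. Near $s_0$, Lemma~\ref{bound} gives
\begin{equation}\label{dbound}
|\sigma_V(s)|\le Cd^{-2}.
\end{equation}
Integrating Eq.~\eqref{ode} along lines transverse to the boundary yields $|u'''|\le C/d$ and $|u''|\le C(1+|\ln d|)$. Thus $u$ and $u'$ extend continuously.

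If $\D(s_0)=0$, the propagator is unbounded by Eq.~\eqref{sigma}. If $\D(s_0)\neq0$, then $u''''$ is bounded, so $u''$ and $u'''$ also have limits. The existence theorem for Eq.~\eqref{ode} then continues the solution through $s_0$. By Lemma~\ref{uv}, the boundary zeros of $\D$ form a compact set. If it were empty, compactness and Lemma~\ref{uv} would give a regular $\mu>\mu_0$.
\end{proof}

The argument is constructive. Real-axis data give $B$ and $H$ in $P_\kappa$ by quadrature, and Eq.~\eqref{ode} gives $A$ as the solution of an initial-value problem. A second quadrature gives $B$ and $H$ in $P_{2\kappa}$, provided $\kappa\le\mu_0$. For the values $\mu_0\simeq0.53$--$0.55~\mathrm{GeV}$ estimated in Ref.~\cite{LH}, two such steps reach the leading singularity.

\section{Singularity structure}\label{sec:sing}

\subsection{Absence of isolated poles and the leading branch point}

\begin{theorem}\label{T2}
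(a) No branch of $\sigma_V$ obtained by continuation within $P_{\mu_0+\kappa}\setminus\{0\}$ has a pole or an isolated essential singularity there.

(b) Let $s_0$ be a leading singularity with $\D'(s_0)\ne0$. Put $x=s-s_0$, $R_V=A(s_0)/\D'(s_0)$, and $R_S=B(s_0)/\D'(s_0)$. For small $|x|$ the solution continues to any bounded range of $\arg x$, and for $X\in\{V,S\}$
\begin{equation}\label{expansion}
\sigma_X=\frac{R_X}{x}+c_X+\beta R_X\,x\ln x+O(x),\qquad
\beta=\frac{Z_2^2\,\G(0)\,R_V^2}{12\pi^2s_0}\neq0,
\end{equation}
with constants $c_X$ and $R_X\ne0$. One circuit around $s_0$ changes the propagator by
\begin{equation}\label{disc}
\sigma_X(xe^{2\pi i})-\sigma_X(x)=2\pi i\,\beta R_X\,x+O(x^2).
\end{equation}
\end{theorem}

\begin{proof}
(a) Suppose that $\sigma_V$ is single-valued and holomorphic in a punctured disk around $s_*$, and put $x=s-s_*$. Integration of Eq.~\eqref{ode} continues $A$ along every path in this punctured disk, and the identity $\sigma_V\D=A$ persists. Lemma~\ref{bound} with $\rho=|x|/2$ shows that $\sigma_V=c_2x^{-2}+c_1x^{-1}+\text{holomorphic}$. Equation~\eqref{ode} then gives
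\[
u=\lambda(3c_2x^2-c_1x^3)\ln x+\text{holomorphic}.
\]
Unless $c_1=c_2=0$, successive circuits produce infinitely many distinct branches of $A$. All of them solve $s\sigma_VA^2-A+\sigma_VB^2=0$, whose coefficients are single-valued. This equation has at most two roots, so $c_1=c_2=0$.

(b) Since $\D(s_0)=0$ and $s_0\ne0$, the values $A(s_0)$ and $B(s_0)$ can only vanish together. That would force $\D'(s_0)=0$, so $R_V$ and $R_S$ are nonzero.

On the inward normal at $s_0$, the bound $u''=O(\ln|x|)$ gives $\sigma_V=R_V/x+O(\ln|x|)$. Hence, for some cubic polynomial $\Pi$,
\begin{equation}\label{fixed}
u=\Pi(x)-\lambda R_Vx^3\ln x+v(x),\qquad
v(x)=\frac16\int_0^xd\xi\,(x-\xi)^3\Big[H-6\lambda\Big(\sigma_V-\frac{R_V}{\xi}\Big)\Big].
\end{equation}
Express $\sigma_V$ through $u$ and regard this as a fixed-point equation for $v$. Work on a sector $0<|x|<\delta$ of any finite opening on the surface of $\ln x$, with the norm $\sup|v|/|x|^{7/2}$.

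On the unit ball of this norm, $\sigma_V-R_V/x=O(1)$ and $\partial\sigma_V/\partial u=O(x^{-2})$. The integral is therefore $O(x^4)$ and has Lipschitz constant $O(\delta^2)$. For small $\delta$ there is a unique holomorphic fixed point, and it is $O(x^4)$. On the normal, the original solution has $v=O(x^4\ln|x|)$, so it coincides with this fixed point by the same contraction estimate.

It follows that $A=\Pi/s^2-\lambda R_Vs_0^{-2}x^3\ln x+O(x^4\ln x)$, and that one circuit changes $A$ by $-2\pi i\lambda R_Vs_0^{-2}x^3+O(x^4)$. From Eq.~\eqref{sigma},
\[
\frac{\partial\sigma_X}{\partial A}=-\frac{2s_0R_VR_X}{x^2}+O(x^{-1}).
\]
This gives Eqs.~\eqref{expansion} and \eqref{disc} with $\beta=2\lambda R_V^2/s_0$.
\end{proof}

For real $s_0$, the term $x^3\ln x$ corresponds to the cubic threshold of Ref.~\cite{PW}. The infrared MT term alone has $\G(0)=0$, so the isolated poles of Refs.~\cite{Dorkin,Windisch} do not conflict with the theorem. The relation $(R_S/R_V)^2=-s_0$, used as a check in Ref.~\cite{LH}, also holds at the branch point and cannot distinguish it from a pole.

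\begin{table}[t]
\caption{\label{tab}Consequences of Eqs.~\eqref{expansion} and \eqref{s1} for the QC interaction. The inputs $s_0$ and $R_V$ are the two estimates of Ref.~\cite{LH}, and the other columns inherit their uncertainty.}
\begin{ruledtabular}
\begin{tabular}{lccccc}
Input & $s_0$ [GeV$^2$] & $R_V$ & $\mu_0$ [GeV] & $\beta/Z_2^2$ [GeV$^{-4}$] & $s_1$ [GeV$^2$]\\ \hline
Network & $-0.163+0.421i$ & $0.0835-0.4127i$ & $0.554$ & $-0.1+4.4i$ & $-0.41+1.01i$\\
Spectral fit & $-0.146+0.391i$ & $0.147-0.400i$ & $0.531$ & $-1.6+4.5i$ & $-0.38+0.96i$
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} indicates that the cut is strong for the QC interaction. With $Z_2\simeq1$, the leading term of Eq.~\eqref{disc} equals the pole term in modulus at $|x|=(2\pi|\beta|)^{-1/2}\simeq0.2~\mathrm{GeV}^2$. This is about half the distance from $s_0$ to the real axis.

The three pairs reported in Ref.~\cite{LH} have $|\im\sqrt s|\le0.661~\mathrm{GeV}$. They lie in $P_{\mu_0+\kappa}$ whenever $\mu_0>0.36~\mathrm{GeV}$, and then none of them can be an isolated pole of $\sigma_V$. The theorem does not decide whether the second and third pairs approximate further branch points or imitate the cut of the first.

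\subsection{Spectral representations and reflection positivity}

Theorem~\ref{T2} would still allow a spectral representation if the leading singularity were real. The next result excludes this possibility and needs no assumption on $\D'(s_0)$.

\begin{theorem}\label{T3}
Among the leading singularities $s_0=p_0^2$, $\im p_0=\mu_0$, take the one with the largest $\re p_0$. Then $B$ has no meromorphic continuation through the nonreal point
\begin{equation}\label{s1}
s_1=(p_0+k_g)^2
\end{equation}
on the boundary of $P_{\mu_0+\kappa}$.
\end{theorem}

\begin{proof}
The leading singularities are symmetric under $p_0\to-p_0^*$. Hence $\re p_0\ge0$ and $\im s_1>0$. Assume that $B$ is meromorphic at $s_1$.

\emph{Step 1: the singular part of $B$.} Subtract from $\G$ its two pole terms, $r_g/(t-k_g^2)$ and $r_g^*/(t-k_g^{*2})$, where $r_g\ne0$. By the proof of Lemma~\ref{gain}, the remainder contributes to $B$ a function holomorphic in $P_{\mu_0+\kappa'}$. For the first pole term we use the angular average
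\begin{equation}
\Big\langle\frac{1}{k^2-k_g^2}\Big\rangle=\frac{s+y-k_g^2-\sqrt{(y-z)(y-w)}}{2sy},\qquad y=q^2,\quad z=(p-k_g)^2,\quad w=(p+k_g)^2,
\end{equation}
where the root behaves as $y$ at infinity. It is integrated against $y\sigma_S(y)\,dy$, with one subtraction at $p=0$.

Start from real $p>\alpha$, raise $\im p$ beyond $\kappa$, and approach $p_0+k_g$ from below. The point $z$ crosses the positive axis at $\im p=\kappa$ and drags the contour through $P_{\mu_0}$ toward $s_0$. The point $w$ never meets the contour, because $\im(p+k_g)>\im(p-k_g)$. The dragged part collapses onto the trajectory of $z$, where only the square root survives.

Fix $y_1$ close to $s_0$ on the inward normal. The real axis and the trajectory up to $y_1$ give contributions holomorphic at $s_1$. The rest is
\begin{equation}\label{T}
T(z)=\int_{y_1}^zdy\,(z-y)^{1/2}\,h(z,y)\,\sigma_S(y),
\end{equation}
where $h\propto r_g(y-w)^{1/2}/s$ is holomorphic and nonzero near $(s_0,s_0)$.

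For the second pole term, replace $k_g$ by $-k_g^*$. The endpoint then tends to $(p_0+2\alpha)^2$. This is a regular point of $\sigma_S$ by the choice of $p_0$, so the contribution is holomorphic at $s_1$. Since $z$ is a local coordinate there, $T$ is meromorphic at $z=s_0$.

\emph{Step 2: $T$ is holomorphic at $s_0$.} Let $n\ge0$ be the order of the zero of $B$ at $s_0$, and let $x$ be the displacement from $s_0$ along the normal. Equations~\eqref{sigma} and \eqref{dbound} give
\begin{equation}\label{quad}
\sigma_S\,(\sigma_S-1/B)=-s\sigma_V^2=O(x^{-4}).
\end{equation}
At each point one of the two factors is thus $O(x^{-2})$. By continuity, either $\sigma_S=O(x^{-2})$, or $n\ge3$ and $\sigma_S\sim bx^{-n}$ with $b\neq0$.

In the second case, Eq.~\eqref{T} gives $T\sim b'x^{3/2-n}$ with $b'\propto b\int_1^\infty(v-1)^{1/2}v^{-n}dv\ne0$. This is impossible for a meromorphic function. In the first case $T=O(|x|^{-1/2})$, so $T$ has no pole.

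\emph{Step 3: $\sigma_S$ is holomorphic at $s_0$.} We apply Abel's inversion. By Step 2, $T(z)/(z-y_1)^{3/2}$ is holomorphic in a convex neighborhood of the segment $[y_1,s_0]$. The same is then true of
\[
E(z)=\int_{y_1}^z\frac{T(z')\,dz'}{(z-z')^{1/2}}=\int_{y_1}^zdy\,(z-y)\,h_1(z,y)\,\sigma_S(y),
\]
where $h_1(z,y)=\int_0^1v^{1/2}(1-v)^{-1/2}h(y+v(z-y),y)\,dv$. Differentiating twice gives
\[
E''(z)=\frac\pi2h(z,z)\,\sigma_S(z)+\int_{y_1}^zdy\,\partial_z^2[(z-y)h_1(z,y)]\,\sigma_S(y).
\]
This is a linear Volterra equation of the second kind with holomorphic data. Its iteration converges in the whole neighborhood and continues $\sigma_S$ through $s_0$.

\emph{Step 4: contradiction.} By the identity in Eq.~\eqref{quad}, $\sigma_V^2$ is meromorphic at $s_0$. A circuit around $s_0$ therefore multiplies $\sigma_V$ by $\pm1$.

For the sign $+$, Theorem~\ref{T2}(a) makes $\sigma_V$ holomorphic. Then $1/\D$ is bounded, contrary to $\D(s_0)=0$.

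For the sign $-$, the function $A=B\sigma_V/\sigma_S$ changes sign as well. Since $H$ is single-valued, Eq.~\eqref{ode} forces $H\equiv0$. At large spacelike $s$, Eq.~\eqref{hyp} shows that $\sigma_V$ has a fixed sign and $|\sigma_V|\ge c/s$. Equation~\eqref{volt} then gives $|A|\ge cs\ln s$, which contradicts Eq.~\eqref{hyp}.
\end{proof}

\begin{corollary}
For no solution are $\sigma_V$ and $\sigma_S$ both meromorphic in $\mathbb C\setminus(-\infty,0]$. In particular, there is no exact representation
\begin{equation}\label{spec}
\sigma_X(s)=\frac1\pi\int_0^\infty\frac{\rho_X(\omega)\,d\omega}{s+\omega}+\sum_{i=1}^N\Big(\frac{R_{X,i}}{s-q_i}+\frac{R_{X,i}^*}{s-q_i^*}\Big),\qquad X=V,S,
\end{equation}
for any $N$ and any densities, whatever their sign. Every solution violates reflection positivity.
\end{corollary}

\begin{proof}
Otherwise $B=\sigma_S/(s\sigma_V^2+\sigma_S^2)$ would be meromorphic at $s_1$. A tempered, Euclidean-covariant, reflection-positive two-point function has a K\"all\'en--Lehmann representation up to a polynomial~\cite{OS}. Its two Dirac components are then holomorphic in the cut plane.
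\end{proof}

Equation~\eqref{spec} can remain a useful approximation in a limited domain. Note also that Theorem~\ref{T3} originates in the complex poles of the ultraviolet term, and holds even for $D=0$ and for heavy quarks. In these models, positivity violation by itself therefore does not discriminate between weak and confining interactions.

\subsection{Order parameters at finite chemical potential}

As in Ref.~\cite{LH}, we shift the energy argument of the vacuum propagator. With $Z_2$ and $Z_4$ treated as fixed normalizations, the changes in the condensate and the number density are
\begin{subequations}
\begin{align}
\Delta\langle\bar\psi\psi\rangle&=-4N_cZ_4\int\frac{d^3q}{(2\pi)^3}\Big(\int_{\im z=\mu}-\int_{\im z=0}\Big)\frac{dz}{2\pi}\,\sigma_S(\vec q^{\,2}+z^2),\\
\Delta\langle\psi^\dagger\psi\rangle&=4iN_cZ_2\int\frac{d^3q}{(2\pi)^3}\Big(\int_{\im z=\mu}-\int_{\im z=0}\Big)\frac{dz}{2\pi}\,z\,\sigma_V(\vec q^{\,2}+z^2).
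\end{align}
\end{subequations}
For $\mu<\mu_0$, the integrands are holomorphic between the two contours and vanish at infinity. Cauchy's theorem gives
\begin{equation}
\Delta\langle\bar\psi\psi\rangle=\Delta\langle\psi^\dagger\psi\rangle=0\qquad(\mu<\mu_0).
\end{equation}
This contour argument is known~\cite{Chen}. Theorem~\ref{T1} adds that it applies all the way to the first zero of $\D$, since no continuum can open earlier.

The fit of Ref.~\cite{LH} has a continuum starting at $\mu=0.425~\mathrm{GeV}$, where its propagator is finite, and reaches its pole pair at $0.531~\mathrm{GeV}$. Theorem~\ref{T1} forbids a leading singularity at which the propagator stays finite. The small negative density found between these values is thus an artifact of the ansatz.

To describe the onset, suppose that the leading singularities are a single nonreal pair with $\D'(s_0)\ne0$. Place the cuts along $s=s_0-r$, $r>0$, and its mirror image. By Theorem~\ref{T2}(b), for $\mu$ slightly above $\mu_0$ the singular part of $\sigma_V$ in $P_\mu$ is
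\[
\frac{R_V}{s-s_0}+\int_0^\delta\frac{\varrho(r)\,dr}{s-s_0+r},\qquad\varrho(r)=\beta R_V\,r+O(r^2),
\]
plus the conjugate terms. The holomorphic remainder does not contribute.

Let $k_0^2=\mu^2+\re s_0-(\im s_0)^2/(4\mu^2)$. A pole at $s_0-r$ lies between the contours when $\vec q^{\,2}<k_0^2-r$. If its residue is $R$, it contributes, together with its conjugate, $2N_cZ_2\re R\,(k_0^2-r)^{3/2}/(3\pi^2)$ to the density. Using $\int_0^1v(1-v)^{3/2}dv=4/35$, we obtain
\begin{equation}
\Delta\langle\psi^\dagger\psi\rangle=\frac{2N_cZ_2}{3\pi^2}\Big[\re(R_V)\,k_0^3+\frac{4}{35}\re(\beta R_V)\,k_0^7+O(k_0^9)\Big].
\end{equation}
The first term is the pole formula of Ref.~\cite{LH}, and the second is due to the cut. Above $\mu_0$ the shifted vacuum propagator is only a prescription: the second coefficient refers to the chosen direction of the cut, and the propagator need not solve the in-medium gap equation.

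\section{Summary and perspective}\label{sec:sum}

For the complete QC and MT interactions, the rainbow gap equation implies an exact differential equation whose source is analytic in a larger domain than the propagator. From it we showed that every solution is holomorphic up to a first zero of its denominator, and that such a zero exists. A simple zero is a logarithmic branch point with a pole term, and the strength of its cut is fixed by $\G(0)$, the position, and the residue. A second, nonreal singularity lies at $(p_0+k_g)^2$. It excludes every representation by a timelike cut and poles, and proves the violation of reflection positivity.

Our analysis does not give the numerical position of the leading singularity, nor the coupling at which it leaves the real axis. Both could be computed with the continuation of Sec.~\ref{sec:cont}, for example by imposing Eq.~\eqref{ode} on a neural network. Equation~\eqref{expansion} could also be built into Bethe--Salpeter calculations with no additional parameter. Theorems~\ref{T1} and \ref{T2} use only $\G(0)\ne0$ and the analyticity and decay of $\G$ in some parabola. Whether they extend to dressed vertices, for which real poles have been reported~\cite{AFMMP}, remains open.

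\appendix
\section{Estimates used in the continuation}\label{app}

\subsection{Large momenta: proof of Lemma~\ref{uv}}\label{app:uv}

For real $s\ge1$ we have $|u|\le Cs^2$ and, by Eq.~\eqref{ode}, $|u''''|\le Cs^{-1/2}$. On an interval of length $\ell$, the interpolation inequality
\[
|u^{(j)}|\le C\ell^{-j}\big(\sup|u|+\ell^4\sup|u''''|\big)
\]
holds for $j\le3$. Choosing $\ell=s^{5/8}$ gives
\begin{equation}\label{interp}
|u^{(j)}(s)|\le Cs^{2-5j/8}.
\end{equation}

Take a large real $s_c$. Solve Eq.~\eqref{ode} along the segments that start at $p=\sqrt{s_c}$ and lie in the rectangle $|\re p-\sqrt{s_c}|<1$, $|\im p|<\mu$. Their images in $s$ have length $O(s_c^{1/2})$. As long as $|\sigma_V|\le s_c^{-1/2}$, Taylor's formula and Eq.~\eqref{interp} give
\[
A(s)=A(s_c)+O(s_c^{-1/8}).
\]
By Eq.~\eqref{hyp}, $c\le|A(s_c)|\le C$. Since $B$ is bounded, we get $|\D|\ge cs_c$ and $|\sigma_V|\le C/s_c$. For large $s_c$ this improves the assumed bound, which therefore never fails. The solution fills the rectangle and obeys the stated bounds. Neighboring rectangles agree by uniqueness, and negative $\re p$ follows by parity. \hfill$\square$

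\subsection{Growth near a singularity: proof of Lemma~\ref{bound}}\label{app:bound}

We use a rescaling argument of the type introduced by Zalcman~\cite{Zalcman} and applied to universal bounds in Ref.~\cite{PQS}. The substitution $s=s_c\hat s$, $A=\sqrt{\lambda s_c}\,\hat A$, $B=\sqrt\lambda\,s_c\hat B$ reduces the claim to $s_c=\lambda=1$. If it is false, there is for each $n$ an example with
\begin{equation}\label{fail}
|\sigma_V(1)|>n\big[\rho^{-2}+\sup|H|+\sup|(s^{3/2}B)''''|\big].
\end{equation}

Let $s_n$ maximize $(\rho/2-|s-1|)^2|\sigma_V(s)|$ on $|s-1|\le\rho/2$. Put $N=|\sigma_V(s_n)|$ and $d_n=\rho/2-|s_n-1|$. Then $N\ge|\sigma_V(1)|$ and $d_n^2N\ge n/4$, while $|\sigma_V|\le4N$ for $|s-s_n|\le d_n/2$. In the variable $z=\sqrt N(s-s_n)$ these disks exhaust the plane.

We pass to subsequences as needed. By the theorems of Montel and Liouville, $g=2i\sqrt s\,\sigma_V/N$ converges locally uniformly to a nonzero constant. Define
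\[
X_\pm=s^{3/2}\big[N(B\pm i\sqrt s\,A)\pm1/g\big].
\]
The identity $\sigma_V\D=A$ gives $X_+X_-=-s^3/g^2$, which tends to a nonzero constant. Hence both functions are eventually free of zeros on each compact set, and one of them, say $X$, stays bounded at $z=0$.

On the other hand, Eqs.~\eqref{ode} and \eqref{fail} show that
\[
\partial_z^4X_\pm=N^{-1}\big[(s^{3/2}B)''''\pm i(H-6\sigma_V)\big]+o(1)
\]
tends to a nonzero constant. Thus $X=Q_n+o(1)$ locally uniformly, where the quartic polynomials $Q_n$ have a fixed nonzero leading coefficient and bounded $Q_n(0)$.

Divide by the largest modulus among the coefficients of $Q_n$. If the coefficients stay bounded, the limit is a quartic. Otherwise it is a nonzero polynomial that vanishes at $z=0$. In either case it has a zero, so by Hurwitz's theorem $X$ has a zero in a fixed disk for large $n$. This is a contradiction. \hfill$\square$

\subsection{The propagator is not entire}\label{app:entire}

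Suppose that every $\mu$ is regular. Then $f$ is entire and has no zeros. We first bound $f$ in terms of $1/f$ on a narrower strip.

Let $\mu\ge1$, $|p|\ge1$, and $|\im p|\le\mu+\kappa/4$. Apply Lemma~\ref{bound} with $\rho=\epsilon|p|$ for a small fixed $\epsilon$. Equation~\eqref{gainbound} and Cauchy's estimates give $|\sigma_V|\le C\mu^5K(\mu)$. On $|p|\le1$ all functions are bounded by a fixed constant.

Next, integrate Eq.~\eqref{ode} along the segment from $t^2$ to $p^2$, where $t=\max(1,|\re p|)$. Its length is at most $C\mu^2t$, and Eq.~\eqref{interp} gives $|u^{(j)}(t^2)|\le Ct^{4-j}$. We obtain $|A|\le C\mu^{13}K(\mu)$, and hence
\begin{equation}\label{recursion}
|f(p)|\le C\mu^{13}K(\mu)(1+|p|)\qquad(|\im p|\le\mu+\kappa/4).
\end{equation}

Now set $\psi_\pm(p)=\ln[f(\pm p)/(p+i)]$ for $\im p>-1$. Their real parts are bounded on each strip $-1/2\le\im p\le\mu+1$, so their derivatives are bounded on $0\le\im p\le\mu$. Their imaginary parts are bounded on the real axis, because $A$ has a fixed sign at large $s$. Thus
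\[
\M(\mu)=\max_\pm\ \sup_{0\le\im p\le\mu}|\psi_\pm(p)|
\]
is finite, and $\ln\M$ is convex by the three-lines theorem.

If $\M$ were bounded, $f$ would be a polynomial without zeros, hence a constant. This contradicts Eq.~\eqref{hyp}. For large $\mu$, the right derivative $\nu(\mu)$ of $\ln\M$ is therefore at least some $\nu_0>0$, and the supremum is approached on $\im p=\mu$. Since $\ln K\le\M+C$, Eq.~\eqref{recursion} implies
\begin{equation}\label{deficit}
\re\psi_\pm\le\M(\mu-\kappa/4)+O(\ln\mu)\le\big[e^{-\nu_0\kappa/4}+o(1)\big]\M(\mu)\qquad(\im p=\mu).
\end{equation}

We contradict this by an argument of Wiman--Valiron type~\cite{Hayman}. The function $1/\nu$ is positive and nonincreasing on a half-line, so its derivative is a finite measure there. By the Hardy--Littlewood maximal inequality, for each $n$ all $\mu$ outside a set of finite measure satisfy
\[
|1/\nu(\mu')-1/\nu(\mu)|\le|\mu'-\mu|/n
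\]
for every $\mu'$ on that half-line. Choose such points $\mu_n\to\infty$ and put $\nu_n=\nu(\mu_n)$. Then $\M(\mu_n+y/\nu_n)/\M(\mu_n)\to e^y$ locally uniformly in $y$.

Choose a sign and a point $p_n$ with $\im p_n=\mu_n$ such that $|\psi_\pm(p_n)|/\M(\mu_n)\to1$. A subsequence of $\psi_\pm(p_n+z/\nu_n)/\M(\mu_n)$ converges to an entire function $\chi$ with $|\chi(z)|\le e^{\im z}$ and $|\chi(0)|=1$. The maximum principle gives $\chi(z)=e^{i(\theta-z)}$ with real $\theta$. At $z=\theta$, which corresponds to a point on $\im p=\mu_n$, we find $\re\psi_\pm/\M(\mu_n)\to1$. This contradicts Eq.~\eqref{deficit}, so $\mu_0<\infty$. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{RW} C.~D. Roberts and A.~G. Williams, Prog. Part. Nucl. Phys. \textbf{33}, 477 (1994).
\bibitem{MT} P. Maris and P.~C. Tandy, Phys. Rev. C \textbf{60}, 055214 (1999).
\bibitem{QC} S.-x. Qin, L. Chang, Y.-x. Liu, C.~D. Roberts, and D.~J. Wilson, Phys. Rev. C \textbf{84}, 042202 (2011).
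\bibitem{Chen} H. Chen \emph{et al.}, Phys. Rev. D \textbf{78}, 116015 (2008), arXiv:0807.2755.
\bibitem{Dorkin} S.~M. Dorkin, L.~P. Kaptari, T. Hilger, and B. K\"ampfer, Phys. Rev. C \textbf{89}, 034005 (2014), arXiv:1312.2721.
\bibitem{Windisch} A. Windisch, Phys. Rev. C \textbf{95}, 045204 (2017), arXiv:1612.06002.
\bibitem{AFZ} R. Alkofer, C.~S. Fischer, and F. Zierler, arXiv:2602.17456.
\bibitem{AFMMP} R. Alkofer, M.~N. Ferreira, A.~S. Miramontes, J.~M. Morgado, and J. Papavassiliou, arXiv:2606.28212.
\bibitem{LH} X.-P. Li and Z.-H. Huang, arXiv:2611.33482.
\bibitem{AB} D. Atkinson and D.~W.~E. Blatt, Nucl. Phys. B \textbf{151}, 342 (1979).
\bibitem{SC} S.~J. Stainsby and R.~T. Cahill, Int. J. Mod. Phys. A \textbf{7}, 7541 (1992).
\bibitem{Maris} P. Maris, Phys. Rev. D \textbf{50}, 4189 (1994).
\bibitem{HPW} J. Horak, J.~M. Pawlowski, and N. Wink, SciPost Phys. \textbf{15}, 149 (2023), arXiv:2210.07597.
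\bibitem{PW} J.~M. Pawlowski and J. Wessely, Eur. Phys. J. C \textbf{85}, 970 (2025), arXiv:2412.12033.
\bibitem{Eichmann} G. Eichmann, Ph.D. thesis, University of Graz (2009), arXiv:0909.0703.
\bibitem{ARoberts} A. Roberts, arXiv:2601.11752.
\bibitem{OS} K. Osterwalder and R. Schrader, Commun. Math. Phys. \textbf{31}, 83 (1973); \textbf{42}, 281 (1975).
\bibitem{Zalcman} L. Zalcman, Amer. Math. Monthly \textbf{82}, 813 (1975).
\bibitem{PQS} P. Pol\'a\v{c}ik, P. Quittner, and P. Souplet, Duke Math. J. \textbf{139}, 555 (2007).
\bibitem{Hayman} W.~K. Hayman, Canad. Math. Bull. \textbf{17}, 317 (1974).
\end{thebibliography}
\end{document}
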